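# Sliding one handle: a short proof that Atiyah–Kodaira monodromy is arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salter and Tshishiku proved that the Atiyah–Kodaira surface bundles built from a curve of genus at least 5 have arithmetic monodromy. We give a short proof that works in every genus at least 2. All the unipotent elements we need come from one move: sliding one foot of a handle along a commutator.

## 1. Introduction

The *monodromy group* of a surface bundle is the image of the fundamental group of the base acting on the first homology of the fibre. It is *arithmetic* if it has finite index in the integer points of its Zariski closure.

Let $X$ be a closed Riemann surface of genus $g\ge2$, and let $m\ge2$. Atiyah [A] and Kodaira [K] constructed a surface bundle whose fibres are degree $m^2$ covers of $X$, branched over one moving point. Salter and Tshishiku [ST] also study a *normalized* bundle, whose fibre is the Galois closure of this cover. We recall their definitions in §5.

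**Theorem 1.** *Let $m\ge2$.*

*(a) The Atiyah–Kodaira bundle has arithmetic monodromy for every $g\ge2$.*

*(b) The normalized bundle has arithmetic monodromy for every $g\ge3$, and also for $g=2$ if $4\nmid m$.*

The Zariski closures are determined in §5.

We deduce Theorem 1 from a general statement, whose notation is used throughout. Let $W\to X$ be a connected finite Galois cover with group $G$, branched only over a point $x$. Let $\zeta$ generate the stabilizer of a point above $x$, and let $N$ be the normal closure of $\zeta$ in $G$. Let $K\le G$ be any subgroup, and put $Z=W/K$.

A *family with fibre $Z$* consists of a connected finite unbranched cover $B\to X$ and a finite cover $\mathcal Z\to B\times X$, branched only along the graph of $B\to X$. We require that it restrict to $Z\to X$ over some point of $B$ above $x$. Then $\mathcal Z\to B$ is a surface bundle with fibre $Z$.

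**Theorem 2.** *Suppose that*

- *(H1) the cover $W\to X$ is trivial over some one-holed torus $T\subset X\setminus\{x\}$;*
- *(H2) either $g\ge3$, or every homomorphism from $G$ to the nonzero quaternions $\mathbb H^\times$ that kills $K$ also kills $\zeta$.*

*Then every family with fibre $Z$ has arithmetic monodromy.*

### Previous work

For $g\ge5$, Theorem 1 and the description of the Zariski closures are the main results of Salter and Tshishiku [ST]. Their work builds on [L1], [GLLM] and [V2]. They find explicit generators of $H_1(W)$, compute lifts of Dehn twists, and construct three families of simple closed curves to obtain unipotent elements.

Looijenga [L2] proved that the *full* equivariant mapping class group has arithmetic image if the cover is trivial over a subsurface of genus two. For a subsurface of genus one, he proved this in almost all simple factors. The monodromy of our families comes from the much smaller point-pushing subgroup. That subgroup is normal, so [L2] and Margulis's normal subgroup theorem offer a second route to arithmeticity, once one checks that its image in each factor is infinite.

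Landesman, Litt and Sawin [LLS] determined Zariski closures for such families when $g$ is large in terms of $G$. Their method does not give arithmeticity.

### What is new

The main contribution is the proof. Lemma 4 produces all the required unipotents at once, inside the point-pushing subgroup, from arbitrary loops that need not be simple. We need no generating set for $H_1(W)$, no formulas for lifted twists, no Reidemeister pairing, and no classification of rational representations. We use neither arithmeticity of the full mapping class group image nor a separate application of Margulis's theorem. I have not found Theorem 2, or the cases $2\le g\le4$ of Theorem 1, stated in the literature.

Several ideas are borrowed. The strategy of generating by unipotents is that of [V2], [GLLM] and [ST]. Moving a foot of a handle to obtain unipotent elements follows Looijenga [L2]. Our commutator of loops is a topological counterpart of the matrix "commutator trick" in [ST]. Normality of the point-pushing subgroup is also exploited in [LLS].

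### Results we cite

The only deep input is the following theorem, on which [ST] and [L2] also rely.

**Theorem RV** (Raghunathan [R] and Venkataramana [V1], extending work of Tits and Vaserstein). *Let $\mathbf G$ be a connected semisimple $\mathbb Q$-simple group of real rank at least 2. Let $\mathbf U^\pm$ be the unipotent radicals of two opposite proper parabolic $\mathbb Q$-subgroups. Then any finite-index subgroups of $\mathbf U^+(\mathbb Z)$ and $\mathbf U^-(\mathbb Z)$ together generate a finite-index subgroup of $\mathbf G(\mathbb Z)$.*

For this formulation see [BM, §4.3] or [V3, Theorem 1]. We also use two basic facts [PR, §4.1]. The integer points of a linear $\mathbb Q$-group are well defined up to commensurability, and surjective $\mathbb Q$-morphisms take arithmetic subgroups to arithmetic subgroups.

## 2. The monodromy consists of lifted point pushes

A *point push* is a homeomorphism of $X$ that fixes $x$ and is isotopic to the identity when $x$ is allowed to move. Modulo isotopies fixing $x$, point pushes form a group $P$. Dragging $x$ along loops identifies $\pi_1(X,x)$ with $P$ [FM, §4.2].

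Put $V=H_1(W;\mathbb Q)$, so that $H_1(Z;\mathbb Q)=V^K$ by transfer. Let $\Gamma\le \mathrm{Sp}(V)$ be the group of automorphisms induced by $G$-equivariant lifts of point pushes to $W$.

**Lemma 3.** *The monodromy group of a family with fibre $Z$ is commensurable with $\Gamma|_{V^K}$. Moreover, $\Gamma$ acts on $V^N$ through a finite group.*

*Proof.* Let $\widetilde P$ be the group of all lifts of point pushes to $Z$, modulo lifts of isotopies fixing $x$. The kernel of $\widetilde P\to P$ consists of classes of deck transformations, so it is finite. Hence a subgroup of $\widetilde P$ has finite index as soon as its image in $P$ does.

Given a loop in $B$, drag $x$ along its image by an isotopy of $X$. This isotopy lifts to a trivialization of $\mathcal Z$ along the loop. So the monodromy along the loop is a lift of the corresponding point push. These point pushes form a finite-index subgroup of $P$, since $\pi_1(B)$ has finite index in $\pi_1(X)$.

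A point push has an equivariant lift to $W$ if it fixes the conjugacy class of the classifying homomorphism $\pi_1(X\setminus\{x\})\to G$. There are finitely many homomorphisms to $G$, so this too holds on a finite-index subgroup of $P$. Equivariant lifts descend to $Z$.

Thus both groups in the lemma have finite index in the image of $\widetilde P$ in $\mathrm{GL}(V^K)$.

Finally, $W/N\to X$ is unbranched. So a lift of a point push to $W/N$ is isotopic to a deck transformation, which proves the last claim. ∎

## 3. Sliding a handle

By (H1), the preimage of $T$ in $W$ consists of $|G|$ disjoint copies of $T$. In one copy choose oriented simple closed curves $a,b$ that cross once. Then
$$V=V_1\oplus V_0\oplus V_{-1},\qquad V_1=\mathbb QG\,a,\qquad V_{-1}=\mathbb QG\,b,$$
where $V_0$ is spanned by the cycles outside the copies of $T$. The modules $V_{\pm1}$ are free of rank one. For the intersection form they are isotropic, dual to each other, and orthogonal to $V_0$.

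Let $A\subset T$ be an annular neighbourhood of the image of $a$. Remove its interior from $X$ and glue in two discs $D_-,D_+$, the *feet* of the handle. This gives a closed surface $\Sigma$ of genus $g-1$.

Doing the same to every lift of $A$ gives a $G$-cover $\widetilde\Sigma\to\Sigma$, branched only over $x$. The surgery turns each copy of $T$ into a disc. Hence $\widetilde\Sigma$ is connected and
$$V_0\cong H_1(\widetilde\Sigma;\mathbb Q).$$
Label the feet so that $b$ becomes an arc $\beta$ from a lift of $D_-$ to the centre $\tilde p$ of a lift of $D_+$. Let $p\in D_+$ be the image of $\tilde p$.

**Lemma 4.** *For every $n\in N$ and $v\in H_1(\widetilde\Sigma;\mathbb Z)\subset V_0$, there is $u\in\Gamma$ such that*
$$(u-1)V_1=0,\qquad (u-1)V_0\subset V_1,\qquad (u-1)b\equiv(n-1)v \pmod{V_1}.$$

*Proof.* **Step 1: slides.** Put $\Sigma^\circ=\Sigma\setminus(D_-\cup\{x\})$ and $\pi=\pi_1(\Sigma^\circ,p)$. A *slide* is an isotopy $h=(h_t)_{0\le t\le1}$ of $\Sigma$ such that

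- $h_0$ is the identity;
- every $h_t$ fixes $D_-\cup\{x\}$ pointwise;
- $h_1$ fixes $D_+$ pointwise.

Its *track* is the class in $\pi$ of the loop $t\mapsto h_t(p)$. Removing the feet and extending $h_1$ by the identity on $A$ gives a homeomorphism $\hat h$ of $X$ that fixes $x$.

Slides form a group under composition at each time, and $h\mapsto\hat h$ is a homomorphism. So the slides for which $\hat h$ is isotopic to the identity in $X$ form a normal subgroup. Taking tracks is an anti-homomorphism to $\pi$. It is onto because, by isotopy extension, a disc in an oriented surface can be dragged along any loop. Therefore
$$R=\{\text{tracks of slides }h\text{ for which }\hat h\text{ is a point push}\}$$
is a normal subgroup of $\pi$.

The group $R$ contains a loop around $x$. To see this, choose a disc $\Delta\subset\Sigma\setminus D_-$ with $D_+$ and $x$ in its interior, and slide $D_+$ once around $x$ inside $\Delta$. Then $\hat h$ is supported in the annulus $\Delta\setminus\operatorname{int}D_+$. So, when $x$ is allowed to move, $\hat h$ is isotopic to a power of the Dehn twist about $\partial D_+$. Spinning $D_+$ about $p$ through a suitable number of full turns cancels this power and does not change the track.

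**Step 2: the track.** The homomorphism $\pi\to G$ defined by the cover and the base point $\tilde p$ is onto, since $\widetilde\Sigma$ is connected. The image of $R$ is therefore normal in $G$. It contains the stabilizer of a point above $x$, so it contains $N$. Choose $r\in R$ whose lift runs from $\tilde p$ to $n\tilde p$.

Represent $v$ by a loop at $\tilde p$ lying over $\Sigma^\circ$, and let $\gamma\in\pi$ be its image. Since $R$ is normal,
$$\delta=r\gamma r^{-1}\gamma^{-1}\in R.$$
The lift $\tilde\delta$ of $\delta$ at $\tilde p$ is a closed loop with homology class $nv-v$. Choose a slide $h$ with track $\delta$ such that $\hat h$ is a point push.

**Step 3: the action on homology.** Lift $h$ to a $G$-equivariant isotopy $\tilde h_t$ of $\widetilde\Sigma$ starting at the identity. It fixes the lifts of $D_-$ at all times. Since $\tilde\delta$ is closed, $\tilde h_1$ fixes $\tilde p$. By equivariance, it then fixes every lift of $D_+$ pointwise. Extending by the identity on the lifts of $A$, we obtain an equivariant lift of $\hat h$ to $W$. Let $u\in\Gamma$ be its action on $V$.

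This lift fixes all translates of $a$, so $(u-1)V_1=0$. Let $\widetilde A\subset W$ and $\widetilde D\subset\widetilde\Sigma$ be the preimages of $A$ and of $D_-\cup D_+$. The exact sequence of a pair and excision give an embedding
$$V/V_1\hookrightarrow H_1(W,\widetilde A;\mathbb Q)\cong H_1(\widetilde\Sigma,\widetilde D;\mathbb Q).$$
It intertwines $u$ with $\tilde h_1$, takes $V_0$ to $H_1(\widetilde\Sigma;\mathbb Q)$, and takes $b$ to $[\beta]$.

The map $\tilde h_1$ acts trivially on $H_1(\widetilde\Sigma;\mathbb Q)$, because it is isotopic to the identity. During the isotopy the initial point of $\beta$ is fixed and its end point travels around $\tilde\delta$. Hence
$$\tilde h_1[\beta]=[\beta]+[\tilde\delta]=[\beta]+(n-1)v.$$
This gives the other two assertions. ∎

The lemma applies equally with the roles of $a$ and $b$ exchanged.

## 4. Proof of Theorem 2

Since $N$ is normal, on each $\mathbb QG$-isotypic component of $V$ it either acts trivially or has no nonzero fixed vector. Let $M$ be the sum of the components that have no nonzero $N$-fixed vector but do have a nonzero $K$-fixed vector. Then
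$$V^K=V^{NK}\oplus M^K,\qquad M^N=0,\qquad M=\mathbb QG\cdot M^K. \tag{1}$$
Rational representations of $G$ are self-dual, so distinct isotypic components are orthogonal and $M$ is symplectic. Put $M_i=M\cap V_i$, so that $M=M_1\oplus M_0\oplus M_{-1}$.

Let $\mathbf C$ be the centralizer of $G$ in $\mathrm{Sp}(M)$, and let $\mathbf S$ be the derived group of its identity component $\mathbf C^\circ$. Take integer points with respect to $M\cap H_1(W;\mathbb Z)$. Then $\Gamma|_M\le\mathbf C(\mathbb Z)$. We will show that $\Gamma|_M$ is commensurable with $\mathbf S(\mathbb Z)$.

**Step 1: every factor has real rank at least 2.** Let $\rho$ be an irreducible constituent of the real representation $M\otimes\mathbb R$. By (1), $\rho^K\ne0$ and $\zeta$ acts nontrivially on $\rho$. Put
$$\mathbb D=\mathrm{End}_G(\rho)\in\{\mathbb R,\mathbb C,\mathbb H\},\qquad d=\dim_{\mathbb D}\rho .$$
Then $\rho$ has multiplicity $d$ in $\mathbb RG$, and hence in each of $M_{\pm1}\otimes\mathbb R$.

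For $M_0$ we make the usual Chevalley–Weil count. Give $\Sigma$ one vertex, $2g-2$ edges, and one face with $x$ in its interior. The cellular chain complex of $\widetilde\Sigma$ is then
$$\mathbb R[G/\langle\zeta\rangle]\longrightarrow(\mathbb RG)^{2g-2}\longrightarrow\mathbb RG .$$
The homology in degrees 0 and 2 does not contain $\rho$. So the multiplicity of $\rho$ in $M_0\otimes\mathbb R$ is
$$(2g-3)d-\dim_{\mathbb D}\rho^{\zeta}\ \ge\ (2g-4)d+1\ \ge\ 2g-3\ \ge\ 1. \tag{2}$$

By Schur's lemma, $\mathbf C(\mathbb R)=\prod_\rho C_\rho$, where $C_\rho$ is the isometry group of a nondegenerate skew-Hermitian form over $\mathbb D$ on the multiplicity space of $\rho$. For $\mathbb D=\mathbb R,\mathbb C,\mathbb H$ respectively, this is a group $\mathrm{Sp}_{2\ell}(\mathbb R)$, $\mathrm U(\ell,\ell')$ or $\mathrm{SO}^*(2\ell)$. Its real rank is the Witt index of the form. This is at least $d$, because $M_1$ is isotropic.

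Suppose that $d=1$. Then $\rho$ is given by a homomorphism $G\to\mathbb D^\times$ that kills $K$ but not $\zeta$. A loop around $x$ is a product of commutators, so $\zeta\in[G,G]$. This forces $\mathbb D=\mathbb H$, and (H2) gives $g\ge3$. By (2), the total multiplicity $\ell$ of $\rho$ is at least $2+(2g-3)\ge5$. So $C_\rho=\mathrm{SO}^*(2\ell)$ has real rank $\lfloor \ell/2\rfloor\ge2$.

Thus every $C_\rho$ has real rank at least 2. Each such group in our list has compact centre and a simple derived Lie algebra, which we call $\mathfrak s_\rho$. In particular the torus $\mathbf C^\circ/\mathbf S$ is compact over $\mathbb R$, so its arithmetic subgroups are finite. Hence
$$\mathbf S(\mathbb Z)\text{ has finite index in }\mathbf C(\mathbb Z). \tag{3}$$

**Step 2: two opposite unipotent radicals.** Letting $t$ act on $M_i$ by $t^i$ defines a $\mathbb Q$-cocharacter of $\mathbf C$. It grades the Lie algebra of $\mathbf C$ as $\mathfrak c_{-2}\oplus\dots\oplus\mathfrak c_2$, where $\mathfrak c_jM_i\subset M_{i+j}$. The groups
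$$\mathbf U^\pm=\exp(\mathfrak c_{\pm1}\oplus\mathfrak c_{\pm2})$$
are the unipotent radicals of opposite parabolic $\mathbb Q$-subgroups of $\mathbf S$. Concretely, $\mathbf U^+$ consists of the elements of $\mathbf C$ that preserve the flag $0\subset M_1\subset M_1\oplus M_0\subset M$ and act trivially on its successive quotients.

An element of $\mathfrak c_1$ consists of an arbitrary $G$-map $M_{-1}\to M_0$, together with minus its adjoint $M_0\to M_1$. Since $V_{-1}$ is free on $b$, evaluation at the projection of $b$ to $M$ gives an isomorphism
$$\mathfrak c_1\cong M_0. \tag{4}$$
By (2), $\mathfrak c_1\otimes\mathbb R$ therefore meets every $\mathfrak s_\rho$ nontrivially.

Let $\mathfrak o=\mathfrak c_{-1}\oplus\mathfrak c_1$ be the part of odd degree. By the Jacobi identity, $\mathfrak o+[\mathfrak o,\mathfrak o]$ is an ideal of $\operatorname{Lie}\mathbf S$. Over $\mathbb R$ it meets every simple factor, so it is all of $\operatorname{Lie}\mathbf S$. Comparing the parts of degree 2 gives
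$$[\mathfrak c_1,\mathfrak c_1]=\mathfrak c_2. \tag{5}$$

**Step 3: applying Lemma 4.** Let $v\in M_0$ be integral and let $n\in N$. The element $u$ of Lemma 4 restricts to an element of $\mathbf U^+(\mathbb Z)$. Under (4), the $\mathfrak c_1$-component of its logarithm is $(n-1)v$. These vectors span $M_0$, because $M^N=0$ implies
$$\sum_{n\in N}(n-1)v=-|N|\,v .$$
So $\Gamma|_M\cap\mathbf U^+(\mathbb Z)$ maps onto a lattice in $\mathbf U^+/\exp\mathfrak c_2\cong\mathfrak c_1$.

The group $\mathbf U^+$ is two-step nilpotent, so $[\exp\xi,\exp\eta]=\exp[\xi,\eta]$ in it. By (5), commutators of our elements generate a lattice in $\exp\mathfrak c_2$. Hence $\Gamma|_M$ contains a finite-index subgroup of $\mathbf U^+(\mathbb Z)$. Exchanging $a$ and $b$ gives the same for $\mathbf U^-(\mathbb Z)$.

Let $\mathbf S_j$ be a $\mathbb Q$-simple factor of $\mathbf S$. Its real Lie algebra is a sum of some of the $\mathfrak s_\rho$, so its real rank is at least 2. The groups $\mathbf U^\pm\cap\mathbf S_j$ are unipotent radicals of opposite parabolic $\mathbb Q$-subgroups of $\mathbf S_j$, and they are nontrivial by Step 2. By Theorem RV, $\Gamma|_M$ contains a finite-index subgroup of each $\mathbf S_j(\mathbb Z)$, and hence of $\mathbf S(\mathbb Z)$. Together with (3), this shows that $\Gamma|_M$ is commensurable with $\mathbf S(\mathbb Z)$.

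**Step 4: passing to $Z$.** Since $M^K$ generates $M$, the group $\mathbf S$ acts faithfully on $M^K$. Let it act trivially on $V^{NK}$. By (1), this embeds $\mathbf S$ as a closed $\mathbb Q$-subgroup of $\mathrm{GL}(H_1(Z;\mathbb Q))$. By Lemma 3 and Step 3, the monodromy group is commensurable with $\mathbf S(\mathbb Z)$.

The Zariski closure of $\mathbf S(\mathbb Z)$ contains $\mathbf U^\pm$, and these generate $\mathbf S$ by Step 2. So the Zariski closure of the monodromy group has identity component $\mathbf S$, and the monodromy group is arithmetic. ∎

## 5. The Atiyah–Kodaira bundles

### Definitions

We use the definitions of [ST, §2]. The group $\pi_1(X\setminus\{x\})$ is free on standard generators $e_1,f_1,\dots,e_g,f_g$, and $c=\prod_i[e_i,f_i]$ is a loop around $x$. Let $Y\to X$ be the unbranched cyclic cover defined by the exponent sum of $e_1$ modulo $m$. Let $B\to Y$ be the unbranched cover with group $H_1(Y;\mathbb Z/m)$.

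The *Atiyah–Kodaira bundle* is an $m$-fold cyclic cover of $B\times Y$, branched along the preimage of the diagonal of $X\times X$, and viewed as a bundle over $B$.

The cyclic cover involves a choice of $m$-th root of a line bundle. As in [ST, §2.2], the root is chosen so that the fibre $Z\to Y$ is the following cover. Let $Y^\circ$ be the preimage of $X\setminus\{x\}$. Then $Z\to Y$ is classified by the homomorphism $\theta:\pi_1(Y^\circ)\to\mathbb Z/m$ that takes

- the value $1$ on the loops around the $m$ punctures;
- the value $0$ on $e_1^m$, on $f_1$, and on all lifts of $e_i,f_i$ with $i\ge2$.

These loops generate $H_1(Y^\circ;\mathbb Z)$, so they determine $\theta$.

The *normalized bundle* is obtained by pulling back to a finite unbranched cover of $B$ and then taking an unbranched cyclic cover of the total space. On the fibre, this is the cover $W\to Z$ defined by the exponent sum of $f_1$ modulo $m$. Both bundles are families in the sense of §1, with fibres $Z$ and $W$.

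### Proof of Theorem 1

Let $G$ be the Heisenberg group
$$G=\langle\sigma,\tau,\zeta\mid[\sigma,\tau]=\zeta,\ \zeta\text{ central},\ \sigma^m=\tau^m=\zeta^m=1\rangle .$$
Define $\varphi:\pi_1(X\setminus\{x\})\to G$ by $e_1\mapsto\sigma$, $f_1\mapsto\tau$, and $e_i,f_i\mapsto1$ for $i\ge2$. Then $\varphi(c)=\zeta$ and $\pi_1(Y^\circ)=\varphi^{-1}\langle\tau,\zeta\rangle$. The induced map
$$\pi_1(Y^\circ)\to\langle\tau,\zeta\rangle/\langle\tau\rangle\cong\mathbb Z/m$$
agrees with $\theta$ on the loops listed above. So $Z$ corresponds to $\varphi^{-1}\langle\tau\rangle$, and $W$ corresponds to $\ker\varphi$. Thus $W\to X$ is Galois with group $G$, and $Z=W/\langle\tau\rangle$.

Hypothesis (H1) holds for the handle carrying $e_2$ and $f_2$.

For (a), take $K=\langle\tau\rangle$. A homomorphism that kills $\tau$ also kills $\zeta=[\sigma,\tau]$. So (H2) holds and Theorem 2 applies.

For (b), take $K=1$. If $g\ge3$, then (H2) holds. For $g=2$, suppose that a homomorphism $G\to\mathbb H^\times$ does not kill $\zeta$. The image of $\zeta$ commutes with two noncommuting quaternions, so it is real and equals $-1$. The image of $\sigma$ is then a unit quaternion conjugate to its negative, so it has order 4. Hence (H2) holds whenever $4\nmid m$. ∎

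We make no claim about the normalized bundle when $g=2$ and $4\mid m$, a case outside the range of [ST]. There the map $\sigma\mapsto i$, $\tau\mapsto j$ produces a factor $\mathrm{SO}^*(6)$ of real rank one.

### The Zariski closures

For the normalized bundle, $M$ is the orthogonal complement of $V^\zeta$. In the range of Theorem 1(b), §4 shows that the connected Zariski closure is the derived group of the connected centralizer of $G$ in $\mathrm{Sp}(M)$.

This is the group found in [ST]. The statements there are written with full unitary groups. By (3), they are to be read up to compact central factors and finite index.

For the Atiyah–Kodaira bundle, $M^K$ is the orthogonal complement of $H_1(Y;\mathbb Q)$ in $H_1(Z;\mathbb Q)$. The obvious upper bound for the connected Zariski closure $\mathbf S$ is the derived group $\mathbf S'$ of the centralizer of $\zeta$ in $\mathrm{Sp}(M^K)$. We recover the remaining main result of [ST], now for all $g\ge2$.

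**Corollary 5.** *$\mathbf S=\mathbf S'$ if and only if $m$ is prime.*

*Proof.* Let $\omega\ne1$ be an $m$-th root of unity, of order $k$. The $\omega$-eigenspace of $\zeta$ in $\mathbb C[G/K]$ has a basis $(w_j)_{j\in\mathbb Z/m}$ with
$$\sigma w_j=w_{j+1},\qquad \tau w_j=\omega^{-j}w_j .$$
On this space $\sigma^k$ commutes with $G$ and has $m/k$ eigenspaces, each of dimension $k$. On each of them $\tau$ has $k$ distinct eigenvalues, and $\sigma$ permutes the eigenlines cyclically. So these are $m/k$ irreducible representations $\chi$ of $G$. They are pairwise non-isomorphic, since $\sigma^k$ acts on them by different scalars.

By Frobenius reciprocity, they are exactly the irreducible representations with $\chi^K\neq0$ on which $\zeta$ acts by $\omega$, and each has $\dim\chi^K=1$. Hence the $\omega$-eigenspace of $H_1(Z;\mathbb C)$ is the direct sum of the $m/k$ nonzero multiplicity spaces $\mathrm{Hom}_G(\chi,V\otimes\mathbb C)$. The group $\mathbf S$ preserves each summand.

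If $m$ is composite, choose $1<k<m$. Then $\mathbf S$ acts reducibly on this eigenspace, whereas $\mathbf S'$ acts on it as a full special linear or symplectic group. So $\mathbf S\ne\mathbf S'$.

If $m$ is prime, each eigenspace is a single multiplicity space. Restriction is therefore an isomorphism $\mathrm{End}_G(M)\to\mathrm{End}_{\langle\zeta\rangle}(M^K)$. It respects adjoints for the intersection forms, so it identifies the two symplectic centralizers. Hence $\mathbf S=\mathbf S'$. ∎
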